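\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\kil}{\mathcal{K}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\type}{(\boldsymbol{\theta},\boldsymbol{\alpha},\boldsymbol{\beta})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Quasisimilarity of invariant subspaces]{Quasisimilarity of invariant subspaces for $C_0$ operators with property (P)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $T$ be an operator of class $C_0$ with property (P), for instance one with finite multiplicity. We prove that the Jordan models of $T|M$ and $T_{M^\perp}$ determine the quasisimilarity class of an invariant subspace $M$ exactly when the Littlewood--Richardson rule for these models has a single solution. We also find all such $T$ for which this happens for every $M$.
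\end{abstract}
\maketitle

\section{Introduction}
Consider Hilbert space operators $T$ and $T'$ with invariant subspaces $M$ and $M'$. We write $M\prec M'$ if some quasiaffinity $X$, that is, a bounded injective operator with dense range, satisfies $XT=T'X$ and $\ol{XM}=M'$. The subspaces are \emph{quasisimilar}, written $M\sim M'$, if $M\prec M'$ and $M'\prec M$. Bercovici \cite{B2} asked for a description of the resulting classes when $T$ is of class $C_0$. The natural data to try are the Jordan models of the restriction $T|M$ and of the compression $T_{M^\perp}=P_{M^\perp}T|M^\perp$. Our subject is the question of when these data suffice.

They suffice for uniform Jordan operators, by work of Bercovici and Tannenbaum \cite{BT} and of Bercovici and Smotzer \cite{BS}; see also \cite{C2}. Li and M\"uller \cite{LM2} showed that they suffice for a nilpotent matrix when $T|M$ or $T_{M^\perp}$ is cyclic, and that they can fail to do so in multiplicity three. The result closest to ours is due to Clou\^atre \cite{C1}: they suffice whenever $T$ has multiplicity two.

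The three Jordan models are tied together by a form of the Littlewood--Richardson rule, provided that $T$ has the finiteness property (P); see \cite{BLS,LM1,BL}. This property holds for all operators of finite multiplicity and for many of infinite multiplicity. Clou\^atre pointed out that in multiplicity two the rule can be satisfied in only one way. In general, however, a solution of the rule does not determine the subspace \cite{LM2}.

We prove that uniqueness of the solution is nevertheless the exact criterion. We express solutions as \emph{hives}, which here are arrays of inner functions. If $T$ has property (P), then \emph{the Jordan models of $T|M$ and $T_{M^\perp}$ determine $M$ up to quasisimilarity if and only if there is exactly one hive of the corresponding type} (Theorem \ref{main}). In that case we construct a representative of the class. An example shows that property (P) cannot be omitted. For a nilpotent matrix with Jordan type $\lambda$, the theorem says that the invariant subspaces of type $\mu$ and cotype $\nu$ form a single orbit under the invertible commutant if and only if the Littlewood--Richardson coefficient $c^\lambda_{\mu\nu}$ equals $1$. We know of no earlier proof of this special case. Finally, Theorem \ref{operators} lists all operators with property (P) for which the conclusion of \cite{C1} holds.

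The main point is that a unique hive forces a unique class. The converse is a variant of the existence results in \cite{BLS,LM1}, which we prove in the form we need. Several ideas are borrowed. The function that we attach to three lattices is that of Speyer and Kamnitzer \cite{K}, shown to give hives over discrete valuation rings by Appleby and Whitehead \cite{AW}. The construction in Proposition \ref{construct} is modelled on the coordinates of Fock and Goncharov \cite{FG} for three flags. The proof of Theorem \ref{rigid} imitates arguments about indices in $2$-Calabi--Yau categories \cite{DK,P}, and the closed curves in Lemma \ref{double} are relatives of the gentle loops of \cite{KTW}.

\section{Background and preliminaries}
Our reference for the class $C_0$ is \cite{B1}. Hilbert spaces are separable. For an inner function $\phi$, the Jordan block $S(\phi)$ is multiplication by the variable on $H(\phi)=H^2/\phi H^2$. We write $\wedge$ and $\vee$ for greatest common inner divisors and least common inner multiples, and $\equiv$ for equality up to a unimodular constant.

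\begin{theorem}[\cite{B1}, Chapters 2 and 3]\label{basic}
Let $T$ be an operator of class $C_0$ on $\hil$.
\begin{enumerate}[\rm(i)]
\item $T$ is quasisimilar to a unique operator $\bigoplus_{k\geq0}S(\theta_k)$ with $\theta_{k+1}|\theta_k$, its Jordan model. The multiplicity of $T$ is the number of nonconstant $\theta_k$. Two operators of class $C_0$ intertwined by a quasiaffinity are quasisimilar.
\item The $k$-th Jordan functions of $T|M$ and $T_{M^\perp}$ divide $\theta_k$. For $\phi$ inner, that of $T|\ol{\phi(T)\hil}$ is $\theta_k/(\theta_k\wedge\phi)$.
\item If $u\in H^\infty$ and $u\wedge\theta_0\equiv1$, then $u(T)$ is a quasiaffinity.
\item Each $X$ commuting with $\bigoplus_{k<n}S(\theta_k)$ is induced by an $n\times n$ matrix over $H^\infty$ whose entries have norm at most $\|X\|$.
\end{enumerate}
\end{theorem}

An operator has \emph{property (P)} if every injective operator commuting with it has dense range.

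\begin{theorem}[\cite{B1}, Theorem 7.1.9]\label{propP}
An operator of class $C_0$ has property (P) if and only if $\bigwedge_k\theta_k\equiv1$.
\end{theorem}

Thus property (P) passes to restrictions. Moreover, an injective operator intertwining two quasisimilar operators with property (P) has dense range, as one sees by composing it with a quasiaffinity in the other direction.

Fix a nonconstant inner function $\theta$; later it will be $\theta_0$. Let $\sigma$ be the sum of its singular measure and the counting measure on its zeros. If an inner function $\phi$ divides a power of $\theta$, let $\ord_\zeta\phi$ be the multiplicity of $\zeta$ as a zero of $\phi$ when $|\zeta|<1$, and the density of the singular measure of $\phi$ with respect to $\sigma$ when $|\zeta|=1$. Products, divisibility, $\wedge$ and $\vee$ then become sums, $\leq$, $\inf$ and $\sup$, almost everywhere with respect to $\sigma$. Put
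$$
\Sigma=\{u\in H^\infty:u\wedge\theta\equiv1\}.
$$
The next lemma is a polynomial version of \cite[Theorem 3.1.14]{B1}.

\begin{lemma}\label{generic}
Let $p$ be a continuous polynomial map from a complex Banach space to $H^\infty$. If $\theta$ and the values of $p$ have no common nonconstant inner divisor, then $p^{-1}(\Sigma)$ is a dense $G_\delta$.
\end{lemma}
\begin{proof}
Fix $\zeta_0$ in the disc with $\theta(\zeta_0)\neq0$, and let $\kappa(x)=|(p(x)\wedge\theta)(\zeta_0)|$. Up to a constant factor, this is the norm of evaluation at $\zeta_0$ on $p(x)H^2+\theta H^2$. Hence $\kappa$ is lower semicontinuous.

Let $d=\deg p$. On a given complex line, let $\phi$ be the greatest common inner divisor of $\theta$ and the values of $p$, and put $\phi_x=(p(x)\wedge\theta)/\phi$. By interpolation, any $d+1$ of the $\phi_x$ have no common nonconstant divisor. So every finite product of them, taken over distinct points $x$, divides $\theta^d$. Evaluating at $\zeta_0$ shows that only countably many are nonconstant. Therefore, given $x$ and $y$, there are points $x'$ arbitrarily close to $x$ such that $p(x')\wedge\theta$ divides both $p(x)$ and $p(y)$. By iteration and the hypothesis, the open sets $\{\kappa>1-\varepsilon\}$ are dense. Baire's theorem finishes the proof.
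\end{proof}

Let $R=\Sigma^{-1}H^\infty$ and let $K$ be its field of fractions. The lemma, applied to $(s_1f_1+s_2f_2)/(f_1\wedge f_2)$, shows that $f_1R+f_2R=(f_1\wedge f_2)R$. Thus $R$ is a B\'ezout domain, and its localizations at maximal ideals are valuation rings containing $\C$. The divisors in $R$ of powers of $\theta$, taken modulo units, are the inner divisors of these powers, with the usual divisibility. The lemma also shows that \emph{a polynomial over $R$ whose coefficients generate $R$ takes an invertible value at some complex point}.

If $\theta(T)=0$, then $\hil$ is an $H^\infty$-module, and we put $\wt\hil=\Sigma^{-1}\hil$. We use tildes in the same way for invariant subspaces and intertwining operators. The next statement is a module form of Nordgren's quasiequivalence \cite{N}.

\begin{proposition}\label{dictionary}
For operators of finite multiplicity annihilated by $\theta$, the following hold.
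\begin{enumerate}[\rm(i)]
\item $\hil\subset\wt\hil\cong\bigoplus_kR/\theta_kR$. If $M$ is invariant, then $M=\wt M\cap\hil$, and $\wt\hil/\wt M$ is the module associated with $T_{M^\perp}$.
\item If $X$ is an intertwining operator and $N=\ol{XM}$, then $\wt N=\wt X\wt M$. In particular, quasiaffinities induce isomorphisms.
\item If an automorphism of $\wt\hil$ carries $\wt M$ onto $\wt M'$, then $M\prec M'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Localization is exact, and the elements of $\Sigma$ act injectively on $\hil$ and on $\hil/M$. This gives (i), apart from the isomorphism.

Every function in $H^2$ is a bounded function divided by a bounded outer function, so $\Sigma^{-1}H^2=R$. Hence the module of the Jordan model $J$ is $R^n/\Theta R^n$, where $\Theta=\operatorname{diag}(\theta_0,\dots,\theta_{n-1})$. Let $G$ be a matrix inducing a quasiaffinity that commutes with $J$. Then $[G\ \Theta]$ has dense range in $(H^2)^n$. An inner divisor $\phi$ of all its maximal minors divides $\det(f_1,\dots,f_n)$ whenever the $f_i$ are images of bounded vectors. Letting the $f_i$ tend, one after another, to the standard basis vectors gives $\phi\equiv1$. So these minors generate $R$, and $G$ is surjective on $R^n/\Theta R^n$.

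Any intertwining quasiaffinity is the middle factor in a product of three quasiaffinities that commutes with $J$. The three induced maps are injective and their product is surjective, so all are bijective. This proves (i). It also proves (ii), since $X$ induces a quasiaffinity from $M/(M\cap\ker X)$ to $N$.

An endomorphism of $R^n/\Theta R^n$ is given by a matrix $G$ over $R$ such that $\Theta^{-1}G\Theta$ also has entries in $R$. After multiplication by an element of $\Sigma$, it is therefore induced by an operator commuting with $J$. Composing with quasiaffinities, we get the same conclusion for $\wt\hil$ and $T$. In (iii) we may thus assume that the automorphism is $\wt X$, where $XT=TX$. By (i) and (ii), $X$ is a quasiaffinity and $\ol{XM}=M'$.
\end{proof}

\section{Hives and their deformations}
Let $\N=\{0,1,\dots\}$, $e_0=(0,0)$, $e_1=(1,0)$ and $e_2=(0,1)$. For $x\in\N^2$ put $|x|=x_1+x_2$, and let $\Delta_n=\{x:|x|\leq n\}$. The letters $p,q,r$ denote $0,1,2$ in some order. A function $g$ on $\N^2$ or $\Delta_n$, with values in $K^\times$ modulo units, is \emph{concave} if
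\begin{equation}\label{rhombus}
g(z+2e_p)\,g(z+e_q+e_r)\ \big|\ g(z+e_p+e_q)\,g(z+e_p+e_r)
\end{equation}
for all $z$ and $p$ for which the four points lie in the domain.

The lines on which $x_1$, $x_2$ or $|x|$ is an integer triangulate the quadrant. The four points in \eqref{rhombus} are the vertices of a \emph{rhombus} formed by two adjacent triangles. Those on the left are its \emph{acute} vertices. Those on the right are its \emph{obtuse} vertices, and they are joined by its \emph{diagonal}. The rhombus and its diagonal are \emph{flat} if equality holds in \eqref{rhombus}.

Put $d_{pq}(y)=g(y+e_p)/g(y+e_q)$. Concavity says that $d_{pq}(z+e_p)$ divides $d_{pq}(z+e_r)$, which divides $d_{pq}(z+e_q)$. With the convention $y_0=-|y|$, it follows that
\begin{equation}\label{mono}
d_{pq}(y)\,|\,d_{pq}(y')\quad\text{whenever } y'_p\leq y_p \text{ and } y'_q\geq y_q.
\end{equation}

Let $\boldsymbol\theta=(\theta_k)$, $\boldsymbol\alpha=(\alpha_k)$ and $\boldsymbol\beta=(\beta_k)$ be sequences of inner divisors of $\theta$, each decreasing for divisibility, with $\alpha_k|\theta_k$, $\beta_k|\theta_k$ and $\bigwedge_k\theta_k\equiv1$. A \emph{hive of type} $\type$ is a family $g(j,k)$, $(j,k)\in\N^2$, of inner functions taken up to constants, such that
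\begin{enumerate}[(H1)]
\item the divisibility relations \eqref{rhombus} hold in $H^\infty$;
\item $g(j,k)\,|\,g(j+1,k)\,|\,g(j,k+1)$;
\item $g(j,0)\equiv\beta_0\cdots\beta_{j-1}$, \ $g(0,k)\equiv\theta_0\cdots\theta_{k-1}$, \ and $\bigwedge_jd_{20}(j,k)\equiv\alpha_k$.
\end{enumerate}
By (H2) and (H3), $g(x)$ divides $\theta^{|x|}$. We use the same terms for real valued functions, reading products as sums and divisibility as $\leq$. Thus $g_\zeta=\ord_\zeta g$ is a real hive for almost every $\zeta$.

Suppose that $\theta_n\equiv1$. By \eqref{mono} and (H2), we have $d_{10}(j,k)\,|\,d_{10}(0,j+k)\,|\,\theta_{j+k}$ and $d_{20}(j,k)\,|\,\theta_k$. Hence $d_{10}\equiv1$ for $j+k\geq n$, and $d_{20}\equiv1$ for $k\geq n$. So $g$ is determined by its restriction to $\Delta_n$, and the last condition in (H3) becomes
\begin{equation}\label{side}
g(n-k,k)\equiv\beta_0\cdots\beta_{n-1}\,\alpha_0\cdots\alpha_{k-1}.
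\end{equation}
Conversely, a concave function on $\Delta_n$ with the prescribed values on the three sides satisfies (H2) by \eqref{mono}. Its extension by the two rules above is a hive, since the new instances of \eqref{rhombus} reduce to (H2) and to $\alpha_{k+1}|\alpha_k$. In this case, then, our hives are those of Knutson and Tao.

\begin{theorem}[\cite{KT}, \cite{KTW}]\label{LR}
For partitions $\lambda,\mu,\nu$, the number of integer hives of type $(\lambda,\mu,\nu)$ is $c^\lambda_{\mu\nu}$. If this number is $1$, then $c^{N\lambda}_{N\mu,N\nu}=1$ for all $N\geq1$, and hence there is only one real hive of this type.
\end{theorem}

A \emph{deformation} of a real concave function $f$ on $\N^2$ is a nonzero finitely supported function $h$, vanishing on the axes, such that $f+h$ is concave. If $f$ is a hive, then $f+h$ is a hive of the same type. Indeed, by \eqref{mono} the infimum in (H3) is a limit, and (H2) follows from $d_{10}(j,k)\geq d_{10}(j+k,0)$ and $d_{21}(j,k)\geq d_{21}(j,k')$ for large $k'$.

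\begin{lemma}\label{pointwise}
If $g$ is the only hive of its type, then for almost every $\zeta$ the real hive $g_\zeta$ has no deformation.
\end{lemma}
\begin{proof}
At a zero $\zeta$ of $\theta$, the type of $g_\zeta$ is a triple of partitions. A second integer hive of this type would let us alter $g$ by powers of one Blaschke factor. So there is none, and Theorem \ref{LR} applies.

On the circle, whether $g_\zeta$ has a deformation supported in a given finite set depends only on which of finitely many rhombi are flat. If the lemma fails, there are therefore a set $E$ of positive measure and a function $h$ such that $h$ is a deformation of $g_\zeta$ for all $\zeta\in E$; here we shrink $E$ and scale $h$ as needed. Then $g_\zeta+1_E(\zeta)h$ defines a second hive.
\end{proof}

We need two operations on functions of $x$:
$$
(g*g')(x)=\bigvee_{y+y'=x}g(y)g'(y'),\qquad g^\phi(x)=\bigvee_{y\leq x}g(y)\phi^{-|y|}.
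$$
Here $y\leq x$ is meant coordinatewise. In the real case the second operation reads $f^\varepsilon(x)=\max_{y\leq x}(f(y)-\varepsilon|y|)$. Clearly $(g*g)^\phi=g^\phi*g^\phi$.

If $f$ is real and concave, then its piecewise affine interpolation $\hat f$ is concave in the usual sense. Therefore $(f*f)(x)=2\hat f(x/2)$. In particular $f*f$ is concave, and it inherits (H2) from $f$.

\begin{lemma}\label{double}
Let $f$ be real and concave on $\N^2$. If $f*f$ has a deformation, then so does $f$.
\end{lemma}
\begin{proof}
Let $h$ be a deformation of $f*f$. The inequality for a rhombus of side two is a sum of four inequalities \eqref{rhombus}, so $f(x)+h(2x)/2$ is concave. We may thus assume that $h(2x)=0$ for all $x$. For an edge $xx'$ put $\delta(xx')=h(x+x')$. The support $S$ of $\delta$ is finite and nonempty, and contains no edge of the axes.

The function $f*f$ is affine on the double of each triangle. Hence the values of $\delta$ on the sides of a triangle satisfy the triangle inequalities, and $\delta\geq0$. It is also affine on the double of a flat rhombus. If the latter has obtuse vertices $o,o'$ and acute vertices $a,a'$, we get
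$$
\delta(oo')\geq\delta(oa)+\delta(oa'),\qquad\delta(oo')\geq\delta(o'a)+\delta(o'a').
$$
Comparison with the triangle inequalities forces equality throughout. So in a flat rhombus, $\delta$ agrees on opposite sides, and its value on the diagonal is the sum of its values on two adjacent sides. Consequently, if two sides of a triangle are flat, then $\delta$ vanishes on the third.

Let $S'$ be the set of edges in $S$ that are not flat. Starting from $s_0\in S'$ and either triangle containing it, we form a sequence of edges in $S$, called a \emph{run}. Let $s_1$ be a flat side of this triangle if there is one. Otherwise let $s_1$ be another side belonging to $S$. As long as $s_i$ is flat, let $s_{i+1}$ be the side opposite to $s_{i-1}$ in the rhombus with diagonal $s_i$. The run moves along a straight strip, so it ends at an edge of $S'$ other than $s_0$. The same procedure, begun at a flat edge of $S$, shows that $S'\neq\emptyset$. In each triangle visited by a run, the unused side is not flat. Hence a run that enters a flat rhombus crosses it from one side to the opposite side.

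Form a graph whose vertices are the pairs consisting of an edge of $S'$ and a triangle containing it. Join the two ends of each run, and join by a \emph{crossing} the two pairs belonging to each edge of $S'$. Every component of the subgraph of runs has at least two vertices. After these components are contracted, all degrees are therefore at least two. So the graph has a simple cycle that uses a crossing.

Draw this cycle as a closed curve through midpoints of edges, and let $h'(x)$ be its winding number about $x$. Then $h'$ is finitely supported and vanishes on the axes. It is nonzero, since it jumps by $\pm1$ along the edge of any crossing used. The signed numbers of passages through opposite sides of a flat rhombus agree, so $h'(o)+h'(o')=h'(a)+h'(a')$ there. A small multiple of $h'$ is a deformation of $f$.
\end{proof}

\begin{lemma}\label{glue}
Let $f$ be real and concave on $\N^2$, with $d_{21}\geq0$. Let $G\geq f^\varepsilon$ be concave and nondecreasing in the first variable. Suppose that $h=G-f^\varepsilon$ is nonzero, finitely supported, and zero on the axes. Then $h$ is a deformation of $f$.
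\end{lemma}
\begin{proof}
Subtracting $\varepsilon|x|$ from $f$, we may assume that $\varepsilon=0$. Then $f+h\leq G$.

Let $h(x)>0$, where $x=(j,k)$. For large $j''$ we have $f^0(j'',k)=G(j'',k)>f^0(x)$. Among the points $(j',k')\leq(j'',k)$ at which $f$ is largest, take one with $j'$ least. Then $j'>j$. Also $k'=k$, since otherwise $(j'-1,k'+1)$ would do. Hence $d_{10}(j'-1,k)>0$, and so $d_{20}(x)\geq d_{10}(x)>0$.

A neighbour $x'$ of $x$ satisfies $x'\leq(j+1,k+1)$ and $|x'|\leq|x|+1$. By \eqref{mono}, $f$ increases in both variables on $\{y:y\leq x'\}$. Thus $f(x')=f^0(x')$, and $f+h=G$ at $x'$.

It follows that $f+h$ inherits \eqref{rhombus} from $G$ when $h$ is positive at an acute vertex. For the other rhombi it inherits \eqref{rhombus} from $f$, because $h\geq0$.
\end{proof}

\section{Triples of lattices}
A \emph{lattice} in a finite dimensional $K$-space $W$ is a finitely generated $R$-submodule that spans $W$. Lattices are free, and passing to dual lattices interchanges sums and intersections. We also use lattices over the localizations $V$ of $R$ at maximal ideals. Over $V$, any two lattices have bases that differ by a diagonal matrix. All constructions below commute with localization, and divisibility can be checked locally.

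A \emph{triple} $L=(L_0,L_1,L_2)$ of rank $n$ consists of three lattices in an $n$-dimensional space $W$. A morphism is a linear map respecting the three lattices, and a sequence is exact if it is exact on each lattice. For $x\in\Delta_n$ put $x_0=n-|x|$. Define $g_L(x)\in K^\times$, up to a unit, by requiring that $g_L(x)^{-1}$ generate the same module as the determinants of $n$ functionals, of which $x_p$ are taken from $L_p^*$ for each $p$. Determinants are computed in a basis of $L_0$.

Block triangular determinants show that
\begin{equation}\label{sum}
g_{L\oplus L'}=g_L*g_{L'},\qquad g_L*g_{L'}\,|\,g_Y\ \text{ if }0\to L\to Y\to L'\to0\text{ is exact}.
\end{equation}

\begin{lemma}\label{concave}
The function $g_L$ is concave.
\end{lemma}
\begin{proof}
We use the exchange argument for valuated matroids, working over $V$. Fix bases of the three dual lattices, and give the colour $p$ to the basis of $L_p^*$. Choose sets $U$ and $U'$ of these labelled functionals whose determinants realize $g_L(z+2e_p)^{-1}$ and $g_L(z+e_q+e_r)^{-1}$, with $U\cap U'$ as large as possible. Take $u\in U\setminus U'$ of colour $p$. By the Pl\"ucker relation, there is $u'\in U'\setminus U$ such that
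$$
\det(U-u+u')\det(U'+u-u')\ \big|\ \det U\det U'.
$$
If $u'$ had colour $p$, then $U-u+u'$ would again be optimal and would meet $U'$ in a larger set. So $u'$ has colour $q$ or $r$, and \eqref{rhombus} follows.
\end{proof}

Call $L$ \emph{nested} if $L_0\supset L_1\supset L_2$. Then $g_L$ satisfies (H2). By \eqref{sum}, adding a summand $(R,R,R)$ extends $g_L$ to $\Delta_{n+1}$ without changing it on $\Delta_n$. Iterating, we regard $g_L$ as a function on $\N^2$, and \eqref{sum} remains valid. Suppose that
$$
L_0/L_2\cong\bigoplus R/\theta_kR,\qquad L_1/L_2\cong\bigoplus R/\alpha_kR,\qquad L_0/L_1\cong\bigoplus R/\beta_kR.
$$
Diagonalizing each pair of lattices locally gives the values of $g_L$ on the axes, as well as \eqref{side}. Thus $g_L$ is a hive of type $\type$.

This hive depends only on the pair of modules $L_0/L_2\supset L_1/L_2$. Indeed, let $\pi$ and $\pi'$ be two surjections from free modules onto $L_0/L_2$. Then $(\pi,0)$ and $(0,\pi')$ both differ from $(\pi,\pi')$ by an automorphism of the domain. So the corresponding triples become isomorphic after adding summands $(R,R,R)$.

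For $\phi$ inner, let $L^\phi=(L_0,L_0\cap\phi^{-1}L_1,L_0\cap\phi^{-1}L_2)$. If $L$ represents a pair of modules $\mathcal B\supset\mathcal A$, then multiplication by $\phi$ shows that $L^\phi$ represents $\phi\mathcal B\supset\mathcal A\cap\phi\mathcal B$. The dual lattices of $L^\phi$ are $L_0^*$, $L_0^*+\phi L_1^*$ and $L_0^*+\phi L_2^*$. Hence
\begin{equation}\label{trunc}
g_{L^\phi}=(g_L)^\phi.
\end{equation}

We next realize a given hive $g$ of type $\type$. Fix representatives of its values, and let $c_p(z)$ be the right side of \eqref{rhombus} divided by the left side. Let $w_{0,0},w_{0,1},\dots$ be the standard basis of $\bigcup_nK^n$, and define
\begin{equation}\label{recursion}
w_{j+1,k}=-w_{j,k+1}-c_0(j,k)\,w_{j,k}.
\end{equation}
These vectors have entries in $H^\infty$, and $w_{j,0}\in\pm w_{0,j}+K^j$.

\begin{proposition}\label{construct}
The triple $L^{(n)}=\bigl(R^n,\ \sum_{j<n}R\beta_jw_{j,0},\ \sum_{k<n}R\theta_kw_{0,k}\bigr)$ is nested, and $g_{L^{(n)}}=g$ on $\Delta_n$.
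\end{proposition}
\begin{proof}
Write $L=L^{(n)}$. For $y\in\Delta_{n-1}$ put $v^p_y=g(y+e_p)g(y)^{-1}w_y$, and in this proof let $y_0=n-1-|y|$. For each $p$, the relations \eqref{recursion} are scalar multiples of
\begin{equation}\label{relation}
v^p_{z+e_q}+v^p_{z+e_r}+c_p(z)\,v^p_{z+e_p}=0,\qquad z\in\Delta_{n-2},
\end{equation}
and they are a complete set of relations among the $w_y$. It follows that $L_p$ is the span of all the $v^p_y$. By (H2), $L$ is nested.

Each relation \eqref{relation} links two consecutive points of a row $\{y_p=m\}$ to a point of the row $\{y_p=m+1\}$. For $0\leq m<n$ we can therefore define $\ell_{p,m}\in L_p^*$ as follows. Its value on $v^p_y$ is $0$ if $y_p>m$, and is alternately $\pm1$ along the row $y_p=m$. On the rows $m-1,\dots,0$ in turn, we set the first value equal to $0$ and solve \eqref{relation} for the others, which lie in $R$.

Fix $y^*\in\Delta_{n-1}$, and put $a_p=g(y^*+e_p)^{-1}$ and $\Lambda=\bigcap_pa_pL_p$. Let $x=y^*+e_s$, where $s\in\{0,1,2\}$. For each of the $n$ pairs $(p,m)$ with $m<x_p$, choose $y\in\Delta_{n-1}$ with $y_p=m$, $y_q\geq x_q$ and $y_r\geq x_r$. We have
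$$
a_pv^p_y=\frac{d_{pq}(y)}{d_{pq}(y^*)}\,a_qv^q_y,
$$
and likewise for $r$. By \eqref{mono}, $a_pv^p_y\in\Lambda$. On these $n$ vectors, the $n$ functionals $a_p^{-1}\ell_{p,m}\in\Lambda^*$ with $m<x_p$ have a triangular matrix with diagonal entries $\pm1$. So these functionals form a basis of $\Lambda^*=\sum_pa_p^{-1}L_p^*$.

Hence $g_L(x)^{-1}\prod_pa_p^{-x_p}$ is, up to a unit, the determinant of a basis of $\Lambda^*$, and does not depend on $s$. This means that $g_L/g$ is constant on the three points $y^*+e_s$. As $y^*$ is arbitrary and $g_L(0,0)=g(0,0)=1$, the proof is complete.
\end{proof}

We turn to uniqueness. Until the proof of Theorem \ref{rigid} we work over a localization $V$, with maximal ideal $\m$ and valuation $v$. For $a\in(K^\times)^2$ put $L(a)=L_0\cap a_1^{-1}L_1\cap a_2^{-1}L_2$. Let $F_L(a)$ be the determinant of a basis of $L(a)$, up to a unit. Since $L(a)^*=L_0^*+a_1L_1^*+a_2L_2^*$, we have
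\begin{equation}\label{legendre}
F_L(a)=\bigvee_{(j,k)\in\Delta_n}g_L(j,k)\,a_1^{-j}a_2^{-k}.
\end{equation}

A triple is \emph{split} if it is a direct sum of triples of rank one. The morphisms from $(V,a_1V,a_2V)$ to $L$ are the elements of $L(a)$. For an exact sequence $0\to L'\to Y\to L\to0$, the following are therefore equivalent:
\begin{itemize}
\item $Y(a)\to L(a)$ is surjective for all $a$;
\item every morphism from a split triple to $L$ lifts to $Y$;
\item $F_Y=F_{L'}F_L$.
\end{itemize}
A \emph{resolution} of $L$ is an exact sequence $0\to N\xrightarrow{\iota}P\xrightarrow{\pi}L\to0$ that has these properties and in which $N$ and $P$ are split.

\begin{lemma}\label{resolution}
Every triple over $V$ has a resolution.
\end{lemma}
\begin{proof}
Fix bases of the three dual lattices. Over a local ring, a spanning set of a free module contains a basis. So each $L(a)^*$ has a basis consisting of multiples of these $3n$ functionals. Passing to dual bases, we find finitely many lines in $W$ such that every $L(a)$ has a basis lying on these lines.

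Let $P$ be the direct sum of the triples that $L$ cuts out on the lines, and let $\pi$ be the sum map. Then $\pi$ maps $\bigcap a_pP_p$ onto $\bigcap a_pL_p$ for all nonzero $a_0,a_1,a_2$. In particular $\pi P_p=L_p$. Put $N_p=P_p\cap\ker\pi$. It remains to show that $N$ is split.

We first claim that
\begin{equation}\label{distrib}
N_0\cap(N_1+N_2)=N_0\cap N_1+N_0\cap N_2.
\end{equation}
As $P$ is split, a vector on the left equals $u_1+u_2$ with $u_i\in P_0\cap P_i$. The vector $\pi u_1=-\pi u_2$ lies in $\bigcap L_p$, so it lifts to some $u\in\bigcap P_p$. The decomposition $(u_1-u)+(u_2+u)$ proves the claim. The same argument gives \eqref{distrib} for every rescaling $(a_pN_p)_p$. This property passes to direct summands, so it suffices to deduce from it that a nonzero $N$ has an idempotent endomorphism of rank one. Rescaling does not change the endomorphisms.

Rescale $N_1$ so that $N_0\subset N_1$ and $N_0\not\subset\m N_1$. Choose a basis $(w_i)$ of $N_0$ such that $(t_iw_i)$ is a basis of $N_2$ for some scalars $t_i$. Rescale $N_2$ so that the least $v(t_i)$, among those $i$ with $w_i\notin\m N_1$, is zero. Let $w$ be a vector $w_i$ attaining this minimum. Then $w\in\bigcap N_p$, and $N_0\cap tN_2\subset\m N_1$ for all nonzero $t\in\m$. If $w\in t(N_1+N_2)$ for such a $t$, then \eqref{distrib} gives
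$$
w\in N_0\cap tN_1+N_0\cap tN_2\subset\m N_1,
$$
which is false. Hence some $\ell\in(N_1+N_2)^*$ has $\ell(w)=1$. The required idempotent is $u\mapsto\ell(u)w$.
\end{proof}

\begin{lemma}\label{split}
Split triples $P$ and $P'$ of equal rank with $F_P=F_{P'}$ are isomorphic.
\end{lemma}
\begin{proof}
A summand $(V,t_1V,t_2V)$ is determined by $b=(v(t_1),v(t_2))$. It contributes $\max(0,b_1-s_1,b_2-s_2)$ to $v(F_P(a))$, where $s_i=v(a_i)$. It suffices to show that any finitely many of these functions of $s$ are linearly independent over $\mathbb Z$.

Among the points $b$ occurring in a relation, take $b^*$ with $b^*_1$ largest. Choose $\varepsilon>0$ in the value group not exceeding any positive difference between their coordinates. Apply to each function $f$ the mixed difference
$$
f(b^*)-f(b^*-(\varepsilon,0))-f(b^*-(0,\varepsilon))+f(b^*-(\varepsilon,\varepsilon)).
$$
The result is $-\varepsilon$ for $b=b^*$. It is $0$ if $b_1\leq b_1^*-\varepsilon$, and also if $b_1=b_1^*$ and $|b_2-b_2^*|\geq\varepsilon$. So the coefficient of $b^*$ vanishes.
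\end{proof}

The following definition applies over $R$ as well as over $V$. Let $E_p=\End(L_p)$ and $\mathcal E=(E_0+E_1)\cap(E_0+E_2)$. For $\eta\in\mathcal E$, define a triple $Y^\eta$ in $W\oplus W$ by
$$
Y^\eta_0=\{(u+\eta u',u'):u,u'\in L_0\},\qquad Y^\eta_1=L_1\oplus L_1,\qquad Y^\eta_2=L_2\oplus L_2.
$$
There is an exact sequence $0\to L\to Y^\eta\to L\to0$. Moreover, each \emph{pair} of lattices of $Y^\eta$ is isomorphic to the corresponding pair of $L\oplus L$. For instance, if $\eta\in E_0+\eta_1$ with $\eta_1\in E_1$, then $(u,u')\mapsto(u+\eta_1u',u')$ is an isomorphism for the indices $0,1$.

Call $L$ \emph{rigid} if $g_{Y^\eta}=g_{L\oplus L}$ for every $\eta\in\mathcal E$. Rigidity passes from $R$ to $V$, since multiplying $\eta$ by a unit does not change the isomorphism class of $Y^\eta$.

\begin{lemma}\label{duality}
Let $0\to N\xrightarrow{\iota}P\xrightarrow{\pi}L\to0$ be a resolution of a rigid triple over $V$. Then $\Hom(N,P)=\End(P)\,\iota+\iota\End(N)$.
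\end{lemma}
\begin{proof}
Regard $\iota$ as an inclusion, and put $H_p=\Hom(P_p,L_p)$. Under the trace pairing, $H_p^*=\Hom(L_p,P_p)$ and $E_p^*=E_p$.

Let $\eta\in\mathcal E$. By rigidity and \eqref{legendre}, $F_{Y^\eta}=F_L^2$. So $\pi$ lifts to a morphism $(\psi,\pi):P\to Y^\eta$. This says that $\psi\in H_1\cap H_2$ and $\psi-\eta\pi\in H_0$. Thus
\begin{equation}\label{eta}
\eta\pi\in H_0+H_1\cap H_2\qquad(\eta\in\mathcal E).
\end{equation}

For each pair $p,q$, there is a linear right inverse $\sigma_{pq}$ of $\pi$ belonging to $H_p^*\cap H_q^*$. To get it, take a basis diagonalizing $L_p$ and $L_q$, and lift each basis vector using the surjectivity of $\pi$ on intersections.

Now let $\varphi\in\Hom(N,P)$ and put $\tau=\varphi(\sigma_{01}-\sigma_{02})$. Writing $\sigma_{01}-\sigma_{02}=(\sigma_{01}-\sigma_{12})+(\sigma_{12}-\sigma_{02})$, we see that
$$
\tau\in H_0^*\cap(H_1^*+H_2^*)=(H_0+H_1\cap H_2)^*.
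$$
By \eqref{eta}, $\tr(\pi\tau\eta)=\tr(\tau\eta\pi)\in V$ for all $\eta\in\mathcal E$. Hence $\pi\tau\in\mathcal E^*$, that is, $\pi\tau=\xi_1+\xi_2$ with $\xi_i\in E_0\cap E_i$. It follows that
$$
\pi\varphi(1-\sigma_{01}\pi)+\xi_1\pi=\pi\varphi(1-\sigma_{02}\pi)-\xi_2\pi.
$$
The left side lies in $H_0\cap H_1$ and the right side in $H_2$. So this map is a morphism $P\to L$, and it extends $\pi\varphi$. Lift it to $B\in\End(P)$. Then $\varphi-B\iota$ takes its values in $N$, as required.
\end{proof}

\begin{theorem}\label{rigid}
Rigid triples $L$ and $L'$ over $R$ with the same rank and with $g_L=g_{L'}$ are isomorphic.
\end{theorem}
\begin{proof}
We first work over $V$. Take resolutions $N\to P$ of $L$ and $N'\to P'$ of $L'$. Since $F_L=F_{L'}$, Lemma \ref{split} gives $N\oplus P'\cong N'\oplus P$. Add the identity map of $P'$ to the first resolution and that of $P$ to the second. We may then assume that $L$ and $L'$ are resolved by maps $\iota,\iota':N\to P$ between the same triples.

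For $s\in\C$ put $\iota_s=(1-s)\iota+s\iota'$, and consider the map of free $V$-modules of finite rank
$$
D_s:\End(N)\oplus\End(P)\to\Hom(N,P),\qquad D_s(A,B)=B\iota-\iota_sA.
$$
By Lemma \ref{duality}, $D_0$ has a right inverse $\rho$. Put
$$
(A_s,B_s)=(1,1)-\rho(D_s\rho)^{-1}D_s(1,1),
$$
so that $B_s\iota=\iota_sA_s$. The determinants of $D_s\rho$, $A_s$ and $B_s$ are quotients of polynomials in $s$ over $V$ with constant term $1$. As $\C$ embeds in $V/\m$, they are units for all but finitely many $s$. For such $s$, the maps $A_s$ and $B_s$ are automorphisms.

The same argument applies to $\iota'$, starting from $s=1$. Using a common value of $s$, we obtain an automorphism of $P$ that carries $\iota N$ onto $\iota'N$. Thus $L\cong L'$ over $V$.

Return to $R$, and let $(\gamma_i)$ be a basis of $\Hom(L,L')$. Consider the polynomial $\det(\sum s_i\gamma_i)$, computed in bases of $L_0$ and $L'_0$. It takes an invertible value over every localization, so its coefficients generate $R$. It therefore takes an invertible value over $R$. The corresponding morphism maps $L_0$ onto $L_0'$. It maps $L_p$ onto $L'_p$ for $p=1,2$ as well, because $g_L(ne_p)$ and $g_{L'}(ne_p)$ are the determinants of these lattices.
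\end{proof}

\section{The hive of an invariant subspace}
From now on, $T$ is an operator of class $C_0$ on $\hil\neq\{0\}$ with property (P) and Jordan functions $\boldsymbol\theta$, and $\theta=\theta_0$. Given an invariant subspace $M$, put
$$
\hil_m=\ol{\theta_m(T)\hil},\qquad M_m=M\cap\hil_m\qquad(m\geq1).
$$
The operator $T|\hil_m$ has multiplicity at most $m$. So the pair $\wt\hil_m\supset\wt M_m$ has a hive $g_m$. By Proposition \ref{dictionary} and \eqref{trunc},
\begin{equation}\label{compatible}
g_m=g_l^{\theta_m/\theta_l}\qquad(l\geq m).
\end{equation}
In particular $g_m(x)\,|\,g_l(x)\,|\,\theta^{|x|}$, and we define $g_M(x)=\bigvee_mg_m(x)$.

\begin{proposition}\label{invariant}
Let $\boldsymbol\alpha$ and $\boldsymbol\beta$ be the Jordan functions of $T|M$ and $T_{M^\perp}$. Then $g_M$ is a hive of type $\type$, and $g_m=g_M^{\theta_m}$. If $M\prec M'$, where $M'$ is invariant for an operator $T'$ of class $C_0$, then $g_M=g_{M'}$.
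\end{proposition}
\begin{proof}
We take limits of orders almost everywhere, noting that $\ord_\zeta\theta_m\to0$. Letting $l\to\infty$ in \eqref{compatible} gives $g_m=g_M^{\theta_m}$. Conditions (H1) and (H2) pass to the limit.

The projection onto $M^\perp$ induces a quasiaffinity from $\hil_m/M_m$ to the closure of $\theta_m(T_{M^\perp})M^\perp$. Also $\ol{\theta_m(T)M}\subset M_m\subset M$. By Theorem \ref{basic}, the type of $g_m$ therefore consists of the functions $\theta_k/(\theta_k\wedge\theta_m)$, $\alpha_k^{(m)}$ and $\beta_k/(\beta_k\wedge\theta_m)$, where
$$
\alpha_k/(\alpha_k\wedge\theta_m)\ \big|\ \alpha_k^{(m)}\ \big|\ \alpha_k.
$$
This gives the values of $g_M$ on the axes.

For $g_m$, both $d_{21}(j,k)$ and $d_{20}(j,k)$ equal $\alpha_k^{(m)}$ when $j$ is large. So \eqref{mono} gives $d_{21}(j,k)\,|\,\alpha_k^{(m)}\,|\,d_{20}(j,k)$ for all $j$. In the limit, $d_{21}(j,k)\,|\,\alpha_k\,|\,d_{20}(j,k)$ for $g_M$. The quotient of the outer terms is $d_{10}(j,k)$, which divides $\beta_j$. Since $\bigwedge_j\beta_j\equiv1$, (H3) follows.

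Finally, let $X$ implement $M\prec M'$. The restrictions of $T$ to $M$ and to $X^{-1}M'$ are both quasisimilar to $T'|M'$. By property (P), $X^{-1}M'=M$. Hence $X$ restricts to a quasiaffinity $\hil_m\to\hil_m'$ under which the preimage of $M_m'$ is $M_m$. The associated pairs of modules are isomorphic, so $g_M=g_{M'}$.
\end{proof}

\begin{theorem}\label{realize}
Every hive $g$ of type $\type$ equals $g_M$ for some invariant subspace $M$ of $T$. The Jordan functions of $T|M$ and $T_{M^\perp}$ are then $\boldsymbol\alpha$ and $\boldsymbol\beta$.
\end{theorem}
\begin{proof}
By Proposition \ref{invariant}, it suffices to find a subspace $N$ with $g_N=g$ when $T$ is the Jordan operator. Let $\kil_n=\bigoplus_{k<n}H(\theta_k)$. Let $N_n\subset\kil_n$ be the invariant subspace generated by the classes of the vectors $\beta_jw_{j,0}$, $j<n$, from \eqref{recursion}. Apply Proposition \ref{dictionary}(ii) to the operator $H(\theta)^n\to\kil_n$ having these vectors as columns. It shows that $L^{(n)}$ represents the pair $\wt\kil_n\supset\wt N_n$.

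Since the vectors $w_{j,0}$ are triangular, $L_1^{(n+1)}\cap K^n=L_1^{(n)}$. Together with $\theta_nw_{0,n}\in L_1^{(n+1)}$, this yields $N_{n+1}\cap\kil_n=N_n$. Hence the projection onto $\kil_n$ maps $Q_{n+1}=\kil_{n+1}\ominus N_{n+1}$ onto a dense subspace of $Q_n=\kil_n\ominus N_n$. By the Mittag-Leffler theorem for inverse sequences of Banach spaces with dense range maps, the inverse limit of the $Q_n$ has dense image in each $Q_n$.

Choose countably many elements $q^i=(q^i_k)_k$ of this limit whose truncations are dense in each $Q_n$. Then choose numbers $t_k\geq1$ such that $\sum_k\|q^i_k\|^2/t_k^2<\infty$ for all $i$. Let $D$ act as the scalar $t_k$ on $H(\theta_k)$, and put $N=\bigvee_nDN_n$. Each vector $D^{-1}q^i$ is orthogonal to $N$. Hence $N\cap\kil_n=DN_n$ for all $n$.

For $n\geq m$ we have $\hil_m=\ol{\theta_m(T)\kil_n}$. By \eqref{trunc}, the hive of $\wt\hil_m\supset\Sigma^{-1}(N\cap\hil_m)$ is $(g_{L^{(n)}})^{\theta_m}$. Taking $n$ large and using Proposition \ref{construct}, we see that it is $g^{\theta_m}$. Letting $m\to\infty$ gives $g_N=g$.
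\end{proof}

When $T$ has multiplicity $n<\infty$, one may simply take $N=N_n$. For $n=2$ this is the canonical space of \cite{C1}.

\begin{proposition}\label{assemble}
Let $M$ and $M'$ be invariant for $T$, with $T|M\sim T|M'$. Suppose that $M_m\prec M'_m$ as invariant subspaces of $T|\hil_m$, for every $m$. Then $M\prec M'$.
\end{proposition}
\begin{proof}
Let $Z_m$ be a contraction implementing $M_m\prec M_m'$, and put $X_m=Z_m\theta_m(T)$. For $c\in\ell^1$, the operator $X(c)=\sum c_mX_m$ commutes with $T$ and maps $M$ into $M'$. By property (P), it suffices to make $X(c)$ injective.

Fix $n$. The space $\hil_n$ is invariant under each $X_m$, and
$$
\ol{X_m\hil_n}=\ol{\theta_n(T)\hil_m}=\ol{\theta_m(T)\hil_n}.
$$
Use a fixed pair of quasiaffinities to transfer the operators $X_m|\hil_n$ to the Jordan model of $T|\hil_n$, whose module is $R^n/\Theta R^n$ with $\Theta$ diagonal. They are then induced by uniformly bounded matrices $G_m$ over $H^\infty$. By Proposition \ref{dictionary}, $G_mR^n+\Theta R^n\supset\theta_mR^n$.

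Thus $\theta_m^n$ lies in the ideal generated by the maximal minors of $[G_m\ \Theta]$. This ideal is generated by the values $\det(G_m+\Theta C)$ with $C\in M_n(\C)$. To see this, use the Cauchy--Binet formula and the linear independence of the minors of $C$ as functions of $C$. Since $\bigwedge_m\theta_m\equiv1$, Lemma \ref{generic} shows that
$$
\det\Bigl(\sum_mc_mG_m+\Theta C\Bigr)\in\Sigma
$$
for a dense $G_\delta$ set of pairs $(c,C)$. For such a pair, $X(c)$ induces a surjective endomorphism of the finitely generated module $\wt\hil_n$. This endomorphism is then injective, and so is $X(c)|\hil_n$.

Baire's theorem in $\ell^1\times\prod_nM_n(\C)$ provides one $c$ that works for all $n$. If $X(c)u=0$, then $\theta_n(T)u\in\hil_n\cap\ker X(c)=\{0\}$ for all $n$. Hence $u=0$.
\end{proof}

\section{Classification theorem}
\begin{theorem}\label{main}
Let $T$ be an operator of class $C_0$ with property (P), and let $M$ be an invariant subspace. Let $\boldsymbol\theta$, $\boldsymbol\alpha$ and $\boldsymbol\beta$ be the Jordan functions of $T$, $T|M$ and $T_{M^\perp}$. The following are equivalent.
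\begin{enumerate}[\rm(i)]
\item Every invariant subspace $M'$ with $T|M'\sim T|M$ and $T_{M'^\perp}\sim T_{M^\perp}$ is quasisimilar to $M$.
\item There is exactly one hive of type $\type$.
\end{enumerate}
When these conditions hold, $M$ is quasisimilar to the invariant subspace $N$ of the Jordan model constructed in Theorem \ref{realize}.
\end{theorem}
\begin{proof}
By Theorem \ref{realize} and Proposition \ref{invariant}, distinct hives of type $\type$ come from subspaces that have the given Jordan models and are not quasisimilar. So (i) implies (ii).

Assume that $g$ is the only hive, and let $M'$ be as in (i). Then $g_M=g_{M'}=g$. Fix $m$, and let $L$ and $L'$ be nested triples of rank $m$ representing $\wt\hil_m\supset\wt M_m$ and $\wt\hil_m\supset\wt M'_m$. Both have hive $g^{\theta_m}$.

We claim that $L$ is rigid. Let $\eta\in\mathcal E$. The pairs of lattices in $Y^\eta$ are isomorphic to those in $L\oplus L$. Hence $Y^\eta$ is nested, and $G=g_{Y^\eta}$ is a hive of the same type as
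$$
g_{L\oplus L}=g^{\theta_m}*g^{\theta_m}=(g*g)^{\theta_m}.
$$
These two hives agree on the axes and outside $\Delta_{2m}$. By \eqref{sum}, $g_{L\oplus L}$ divides $G$. If they differed, then for $\zeta$ in a set of positive measure, Lemma \ref{glue} would give a deformation of $g_\zeta*g_\zeta$; here $\varepsilon=\ord_\zeta\theta_m$. Lemma \ref{double} would then give a deformation of $g_\zeta$, contrary to Lemma \ref{pointwise}. This proves the claim, and $L'$ is rigid for the same reason.

By Theorem \ref{rigid}, $L\cong L'$. Proposition \ref{dictionary} gives $M_m\prec M_m'$ for all $m$, and Proposition \ref{assemble} gives $M\prec M'$. By symmetry, $M\sim M'$.

For the last assertion, let $A$ and $B$ be quasiaffinities intertwining $T$ with its Jordan model in the two directions. The equivalence just proved, applied to $T$ and to its model, gives $N\prec\ol{AN}\sim M$ and $M\prec\ol{BM}\sim N$.
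\end{proof}

For a nilpotent matrix, quasiaffinities are invertible, and (ii) says that $c^\lambda_{\mu\nu}=1$. This is the statement about orbits made in the introduction.

We now determine the operators for which (i) holds for all $M$.

\begin{theorem}\label{operators}
Let $T$ be an operator of class $C_0$ with property (P), and put $\delta_k=\theta_k/\theta_{k+1}$. Every invariant subspace $M$ is determined up to quasisimilarity by the Jordan models of $T|M$ and $T_{M^\perp}$ if and only if both of the following hold:
\begin{enumerate}[\rm(a)]
\item $\delta_i\wedge\delta_k\wedge\delta_l\equiv1$ whenever $i<k<l$;
\item $\delta_k\wedge\delta_l$ is a Blaschke product with simple zeros, possibly constant, whenever $k\geq1$ and $l\geq k+2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call a finite decreasing sequence of positive numbers \emph{special} if all its terms but the first, or all but the last, are equal. If $\lambda$ is a special partition with $n$ parts, then the $GL_n$-module $V_\lambda$ is a symmetric power of the standard module or its dual, twisted by a power of the determinant. Since $c^\lambda_{\mu\nu}$ is the multiplicity of $V_\mu$ in $V_\lambda\otimes V_\nu^*$, Pieri's rule gives $c^\lambda_{\mu\nu}\leq1$. The same bound holds if the transpose of $\lambda$ is special, because the coefficients are invariant under transposing all three partitions.

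There is also at most one real hive of a given type $(\lambda,\mu,\nu)$ when $\lambda$ is a special real sequence. Indeed, the pairs of hives sharing a type, with the relevant equalities imposed on $\lambda$, form a rational polyhedral cone. If this cone contained a pair of distinct hives, it would contain an integral such pair.

Assume (a) and (b). For almost every $\zeta$, the sequence $\lambda=(\ord_\zeta\theta_k)_k$ tends to zero and drops at most twice. Either its nonzero part is special, or $|\zeta|<1$ and one of the two drops has size $1$. In the latter case the transpose of $\lambda$ is special. So two hives of the same type have equal orders almost everywhere, and Theorem \ref{main} applies.

Conversely, suppose that (a) or (b) fails. Then there are a nonconstant inner function $\omega$ and a partition $\lambda$ such that $\omega^{\lambda_k-\lambda_{k+1}}|\delta_k$ for all $k$. Here $\lambda$ is obtained from $(3,2,1)$ or from $(4,4,2,2)$ by repeating some parts. The Littlewood--Richardson rule gives
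$$
c^{(3,2,1)}_{(2,1),(2,1)}=c^{(4,4,2,2)}_{(3,2,1),(3,2,1)}=2.
$$
Inserting the same part into $\lambda$ and $\mu$ cannot decrease $c^\lambda_{\mu\nu}$: after transposition, it amounts to adding a fixed hive to every hive. So there are partitions $\mu,\nu$ and two integer hives $f$ of type $(\lambda,\mu,\nu)$. Put $\rho_k=\theta_k/\omega^{\lambda_k}$. The formula
$$
g(j,k)=\omega^{f(j,k)}\rho_0\cdots\rho_{k-1}
$$
then gives two hives of the same type, with $\alpha_k=\omega^{\mu_k}\rho_k$ and $\beta_k=\omega^{\nu_k}$. Theorems \ref{realize} and \ref{main} complete the proof.
\end{proof}

In multiplicity two both conditions are automatic, which recovers the main theorem of \cite{C1}. In multiplicity three they reduce to
$$
(\theta_0/\theta_1)\wedge(\theta_1/\theta_2)\wedge\theta_2\equiv1.
$$

We close by showing that Theorem \ref{main} fails without property (P). Let $\chi(\zeta)=\zeta$ and
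$$
T=S(\chi)\oplus S(\chi^2)\oplus S(\chi^2)\oplus\cdots.
$$
Let $a$ and $b$ be the constant function $1$ in the first and second summands respectively. Both lie in $\ker T^*$, so $M=\{a\}^\perp$ and $M'=\{b\}^\perp$ are invariant. For both subspaces we have $\theta_k=\alpha_k=\chi^2$ for all $k$, while $\beta_0=\chi$ and $\beta_k=1$ for $k\geq1$. Conditions (H1)--(H3) still make sense. Since $\alpha_k\,|\,d_{20}(j,k)\,|\,\theta_k$, their only solution is $g(j,k)=\chi^{2k+\min(j,1)}$.

Nevertheless $M\not\prec M'$. Suppose that $X$ commutes with $T$ and $XM\subset M'$. Then $X^*b$ is a multiple of $a$. It also lies in the range of $T^*$, because $b$ does. As $a$ is not in that range, $X^*b=0$, and $X$ does not have dense range.

\end{document}
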